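\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
\newcommand{\finprf}{\hfill\rule{5pt}{5pt}\medskip}
\newcommand{\lda}{\lambda}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\tG}{\widetilde{\Gamma}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tr}{\tilde{r}}
\newcommand{\tf}{\tilde{f}}

\begin{document}

\begin{center}
{\LARGE\sffamily On a telescoping proof of the conservation laws\\[2mm]
for defects in classical integrable field theories}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Caudrelier's formula for the generating function of the conserved quantities of an AKNS field theory with a defect of B\"acklund type. The two bulk terms and the defect term are increments of a single function, the normalized logarithm of the first component of the wavefunction. They telescope to the values of this function at the two ends of the line, and these are constant in time. No Riccati equation, local conservation law or flux computation is needed. The same argument covers several defects, moving defects, the Kaup--Newell scheme and Lax pairs of any size. As a complement, we construct the formal wavefunctions that underlie the expansion into local charges.
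\end{abstract}

\section*{Introduction}

Bowcock, Corrigan and Zambon \cite{BCZ,CZ} found that two solutions of an integrable field equation can be joined at a point by a frozen B\"acklund transformation without destroying the lowest conservation laws, provided that each charge is corrected by a term located at the junction. Caudrelier \cite{C} extended this to all orders and to every equation of the AKNS scheme \cite{AKNS}. His main result, Proposition 1.1 of \cite{C}, gives the generating function of the corrected charges in terms of a defect matrix $L$.

The proof in \cite{C} is a balance of fluxes. One derives a conservation law in the bulk, differentiates the bulk charges in time, and shows by an elimination that the net flux at the defect is a total derivative. This method has remained the standard one, see \cite{A,CK,XZ} and, in 2026, \cite{ABCO}. A second approach inserts $L$ in the monodromy matrix and extracts the charges by diagonalizing the bulk transition matrices \cite{AD}.

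Our purpose is to remove these computations. The argument of the logarithm in Caudrelier's defect term is the factor by which the first component $\Psi_1$ of the wavefunction jumps at the defect. Once this is noticed, the generating function can be summed at fixed time, and the defect drops out before any time derivative is taken.

The bulk ingredients are classical. Without a defect, the charges are generated by the total increment of $\ln\Psi_1$, suitably normalized, which is the logarithm of the scattering coefficient $a(\lda)$ \cite{ZF,AKNS,FT}. Their Riccati description goes back to \cite{ZF,WSK}. The closest works to ours are \cite{CK,XZ}, which use the derivatives of $\ln\Psi_1$ to obtain the bulk conservation law but keep the flux computation at the defect. What we add is the observation that the classical increment argument passes through the defect and produces its contribution.

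Section 1 contains the statement and its complete proof under the hypotheses of \cite{C}. Section 2 is a complement: it constructs the large-$\lda$ wavefunctions, whose existence \cite{C} takes for granted, from the equations on the fields. Sections 3 and 4 treat examples and other schemes, and Section 5 compares the proofs.

\section{Setting and main result}

\subsection{The auxiliary problem}

Fix $x_0\in\mathbb{R}$ and let $t$ range over an interval. For $x\ge x_0$, consider
\begin{equation}\label{aux}
\Psi_x=U\Psi\,,\quad \Psi_t=V\Psi\,,\qquad
U=\begin{pmatrix}-i\lda&q\\ r&i\lda\end{pmatrix},\quad
V=\begin{pmatrix}A&B\\ C&-A\end{pmatrix}.
\end{equation}
The evolution equation for the fields $q,r$ is the compatibility condition
\begin{equation}\label{zc}
U_t-V_x+[U,V]=0\,.
\end{equation}
For a wavefunction $\Psi=(\Psi_1,\Psi_2)^T$, put $\Gamma=\Psi_2/\Psi_1$. The fields in \cite{C} decay, with $A\to\omega(\lda)$ and $B\to0$ at infinity. Like the proof given there, ours uses this only in the form
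\begin{equation}\label{decay}
q\Gamma\ \text{is integrable in }x\,,\qquad A+B\Gamma\to\omega(\lda)\quad\text{as }|x|\to\infty\,.
\end{equation}
The limit is understood to be locally uniform in $t$, which is also what allows the improper integrals in \cite{C} to be differentiated. We set
\[
\theta=-i\lda x+\omega(\lda)t\,.
\]

There are two ways to read these formulas, and the proof below applies to both.
\begin{itemize}
\item \emph{Fixed $\lda$.} Here $\Psi$ is a $C^1$ solution with $\Psi_1\ne0$, so that $\Gamma$ is defined. Logarithms are continuous branches.
\item \emph{Expansion at $\lda=\infty$.} A \emph{series} is a formal sum $\sum_{n\ge n_0}s_n\lda^{-n}$ with smooth coefficients. Derivatives, integrals and limits act on each coefficient. A wavefunction has the form $\Psi=c\,e^{\theta+g}(1,\Gamma)^T$, where $c\neq0$ is a constant series and $g$ is a series without positive powers of $\lda$. The factor $e^\theta$ is a symbol, differentiated by the usual rule, and $\ln\Psi_1=\ln c+\theta+g$, with $\ln c$ an additive constant.
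\end{itemize}

\subsection{Gluing at the defect}

For $x\le x_0$, take a second copy of (\ref{aux})--(\ref{decay}), marked by tildes, with the same $\omega$. As in \cite{C}, the two wavefunctions are joined by the defect matrix:
\begin{equation}\label{glue}
\tPsi=L\Psi\qquad\text{at }x=x_0\,.
\end{equation}
The defect conditions on the fields are the associated relations
\begin{align}
L_x&=\tU L-LU\,,\label{Lx}\\
L_t&=\tV L-LV\,,\label{Lt}
\end{align}
imposed at $x_0$. No particular form of $L$ is assumed. The following is the main result of \cite{C}.

\begin{proposition}\label{main}
The function
\begin{equation}\label{I}
I(\lda)=\int_{-\infty}^{x_0}\tq\,\tG\,dx+\int_{x_0}^{\infty}q\,\Gamma\,dx-\ln(L_{11}+L_{12}\Gamma)\big|_{x=x_0}
\end{equation}
is independent of $t$.
\end{proposition}

\prf
Let $f=\ln\Psi_1-\theta$ and $\tf=\ln\tPsi_1-\theta$. Divided by $\Psi_1$, the first rows of (\ref{aux}) and (\ref{glue}) read
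\begin{equation}\label{rows}
f_x=q\Gamma\,,\qquad f_t=A+B\Gamma-\omega\,,\qquad e^{\tf-f}=L_{11}+L_{12}\Gamma\ \text{ at }x_0\,,
\end{equation}
and the first two relations also hold with tildes. Hence, up to a constant fixed by the branch of the logarithm,
\begin{align}
I&=\big[\tf(x_0)-\tf(-\infty)\big]+\big[f(+\infty)-f(x_0)\big]-\big[\tf(x_0)-f(x_0)\big]\nonumber\\
&=f(+\infty)-\tf(-\infty)\,.\label{tel}
\end{align}
By (\ref{decay}), $f_t$ and $\tf_t$ tend to zero at infinity, locally uniformly in $t$. So neither limit depends on $t$.
\finprf

\subsection{Several defects}

Let $x_1<\dots<x_N$ divide the line into intervals $J_0,\dots,J_N$, numbered from the left. Suppose that $J_j$ carries a wavefunction $\Psi^j$, that $\Psi^{j-1}=L^j\Psi^j$ at $x_j$, and that (\ref{decay}) holds at both ends of the line. The same cancellation gives
\[
\sum_{j=0}^N\int_{J_j}q^j\Gamma^j\,dx-\sum_{j=1}^N\ln(L^j_{11}+L^j_{12}\Gamma^j)\big|_{x=x_j}=f^N(+\infty)-f^0(-\infty)\,,
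\]
which is constant. Since the sum is taken at fixed time, the points $x_j$ may be continuous functions of $t$. This proves the formulas of \cite[Propositions 1 and 2]{XZ} for moving defects with no further work.

\section{Formal wavefunctions}

In applications one starts from the fields and defines $\Gamma$ by
\begin{equation}\label{rec}
\Gamma=\sum_{n\ge1}\frac{\Gamma_n}{(2i\lda)^n}\,,\qquad \Gamma_1=-r\,,\qquad
\Gamma_{n+1}=\Gamma_{nx}+q\sum_{k=1}^{n-1}\Gamma_k\Gamma_{n-k}\,.
\end{equation}
This is the series solution of $\Gamma_x=2i\lda\Gamma+r-q\Gamma^2$. The flux proof and ours both rely on $\Gamma$ and $\tG$ coming from wavefunctions glued by (\ref{glue}). We now verify this, so that the conservation of the explicit local charges rests on no unproved step.

\subsection{Construction}

Assume that the fields are smooth up to $x_0$ and satisfy (\ref{zc}) on each side, and that $\omega$ and the entries of $V,\tV,L$ are series. Define $\Gamma$ and $\tG$ by (\ref{rec}). Assume (\ref{decay}), and that the argument of the logarithm in (\ref{I}) is not identically zero. We need one comparison of leading terms, of a kind familiar from formal dressing \cite{DS}.

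\begin{lemma}\label{wr}
Let $y$ be $x$ or $t$, and suppose that $\theta_y$ contains a positive power of $\lda$. Let $\phi,\chi$ be vectors of series. If $e^\theta\phi$ and $e^\theta\chi$ solve the same traceless linear system in $y$, then $\det(\phi,\chi)=0$.
\end{lemma}

\prf
The Wronskian is constant, so $\delta=\det(\phi,\chi)$ satisfies $\delta_y=-2\theta_y\delta$. If $\delta\neq0$, the right side has higher degree in $\lda$ than the left.
\finprf

\begin{proposition}\label{formal}
Suppose that (\ref{Lt}) holds at $x_0$, and that either
\begin{itemize}
\item[(a)] $\omega$ contains a positive power of $\lda$, or
\item[(b)] at one time $t_0$, relation (\ref{Lx}) holds at $x_0$ together with all its $x$-derivatives.
\end{itemize}
Then $\Gamma$ and $\tG$ come from formal wavefunctions satisfying (\ref{aux}) and (\ref{glue}). In particular, every coefficient of (\ref{I}) is conserved.
\end{proposition}

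In (b), the coefficients of $L$ are regarded as Taylor series at $x_0$. These differentiated conditions are the ones imposed in the note on smoothness in \cite{C} to make sense of the higher charges. Thus (b) covers the setting of that paper, while (a) shows that (\ref{Lt}) alone often suffices.

\medskip
\prf
Put $g=\int_{x_0}^xq\Gamma\,dx$ and $\Phi=e^{\theta+g}(1,\Gamma)^T$. The equation for $\Gamma$ says that $\Phi_x=U\Phi$. By (\ref{zc}), $V\Phi-\Phi_t$ solves the same system. Lemma \ref{wr} gives $V\Phi-\Phi_t=s\Phi$, and then $s_x=0$. The first row shows that
\[
s=A+B\Gamma-\omega-g_t\,.
\]
As $g_t$ has no positive powers of $\lda$, letting $x\to\infty$ shows that $s$ has none. Therefore $\Psi=\exp(\int s\,dt)\,\Phi$ is a formal wavefunction solving (\ref{aux}). Construct $\tPsi$ in the same way.

At $x_0$, both $L\Psi$ and $\tPsi$ solve the $t$-system with matrix $\tV$, by (\ref{Lt}). In case (a), their Wronskian vanishes by the lemma with $y=t$. Otherwise (b) holds, so their Taylor series at $x_0$ solve the $x$-system with matrix $\tU$ at time $t_0$. The lemma with $y=x$, whose proof is unchanged for Taylor series, shows that the Wronskian vanishes at $t_0$. Being constant in $t$, it vanishes at all times.

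Hence $L\Psi=c\,\tPsi$ at $x_0$ for a series $c$. We have $c_t=0$ because both vectors solve the same system, and $c\neq0$ because $(L\Psi)_1\neq0$. Replacing $\tPsi$ by $c\,\tPsi$ gives (\ref{glue}).
\finprf

\subsection{Remark on the gluing condition}

Assuming (\ref{glue}) loses essentially nothing. Suppose that only (\ref{Lt}) holds at $x_0$, with $(L\Psi)_1$ invertible. The sum (\ref{tel}) then acquires the extra term $\ln\big(\tPsi_1/(L\Psi)_1\big)$ at $x_0$. Both $\tPsi$ and $L\Psi$ solve the system with matrix $\tV$ there, so
\[
I_t=\widetilde{B}\left(\frac{\tPsi_2}{\tPsi_1}-\frac{(L\Psi)_2}{(L\Psi)_1}\right)\bigg|_{x=x_0}.
\]
If $\widetilde B$ vanishes identically at $x_0$, then $I$ is conserved in any case. Otherwise, conservation forces the Wronskian of $\tPsi$ and $L\Psi$ to vanish at some time, hence at all times. This is (\ref{glue}) up to a constant normalization.

\section{Examples}

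\subsection{The lowest charges}

For the defect matrices of \cite{C}, which have the form
\[
L=\begin{pmatrix}1&0\\0&1\end{pmatrix}+\frac1\lda\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix},
\]
one finds $I=-Q_1/(2i\lda)+Q_2/(4\lda^2)+\cdots$, where
\begin{align*}
Q_1&=\int_{-\infty}^{x_0}\tq\,\tr\,dx+\int_{x_0}^{\infty}q\,r\,dx+2ia_1\big|_{x=x_0}\,,\\
Q_2&=\int_{-\infty}^{x_0}\tq\,\tr_x\,dx+\int_{x_0}^{\infty}q\,r_x\,dx+(2a_1^2-2ia_2r)\big|_{x=x_0}\,.
\end{align*}
The nonlinear Schr\"odinger equation has $\omega=-2i\lda^2$, and the KdV and modified KdV equations have $\omega=-4i\lda^3$. They fall under case (a) of Proposition \ref{formal}. For KdV the field $r$ is a nonzero constant, but (\ref{decay}) still holds. The sine-Gordon equation in light-cone coordinates has $\omega=i/(4\lda)$ and requires (b).

\subsection{The Liouville equation}

Here (\ref{decay}) is not available, and \cite{C} adds terms at infinity. The Lax pair has $A=C=-B$, so the two rows of $V$ are equal. Consequently $\Psi_1-\Psi_2=\Psi_1(1-\Gamma)$ is independent of $t$, and likewise with tildes.

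Take $\omega=0$ and cut off the integrals in (\ref{I}) at points $x_-<x_0<x_+$. By (\ref{tel}), the resulting function $I^{\rm cut}$ satisfies, up to a constant,
\[
I^{\rm cut}+\ln(1-\Gamma)\big|_{x_+}-\ln(1-\tG)\big|_{x_-}
=\ln(\Psi_1-\Psi_2)\big|_{x_+}-\ln(\tPsi_1-\tPsi_2)\big|_{x_-}\,.
\]
The left side is therefore conserved for every cut-off. Its limit as $x_\pm\to\pm\infty$, when it exists, is the generating function given in \cite{C}. Proposition \ref{formal} remains valid as well: its proof used (\ref{decay}) only to exclude positive powers of $\lda$ from $s$, and here $V=O(\lda^{-1})$.

\section{Extension to other schemes}

Let $U,V,L$ now be $m\times m$ matrices, and put $\gamma=\Psi/\Psi_1$. Keep the linear systems in (\ref{aux}) and the gluing condition (\ref{glue}).

\begin{proposition}
Suppose that, on both sides of the defect and with the same constants $k(\lda)$ and $\omega(\lda)$, the density $\rho=(U\gamma)_1-k$ is integrable and $(V\gamma)_1\to\omega$ at infinity, locally uniformly in $t$. Then
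\[
\int_{-\infty}^{x_0}\tilde\rho\,dx+\int_{x_0}^{\infty}\rho\,dx-\ln(L\gamma)_1\big|_{x=x_0}
\]
is independent of $t$.
\end{proposition}

\prf
With $\theta=kx+\omega t$, the relations (\ref{rows}) become $f_x=\rho$, $f_t=(V\gamma)_1-\omega$ and $e^{\tf-f}=(L\gamma)_1$. The sum is again (\ref{tel}).
\finprf

This contains the matrix generalization in \cite{A}. In the Kaup--Newell scheme \cite{KN}, the first row of $U$ is $(-i\lda^2,\lda q)$. Taking $k=-i\lda^2$ gives $\rho=\lda q\Gamma$, which is Proposition 4.1 of \cite{C}. The construction of Section 2 also applies to this scheme. One takes for $\Gamma$ the solution of order $\lda^{-1}$ of $\Gamma_x=2i\lda^2\Gamma+\lda r-\lda q\Gamma^2$, and then $g=\int_{x_0}^x\lda q\Gamma\,dx$ still has no positive powers of $\lda$.

\section{Discussion of earlier proofs}

Starting from the same glued wavefunctions, the proof in \cite{C} takes four steps.
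\begin{enumerate}
\item The law $(q\Gamma)_t=(A+B\Gamma)_x$ is derived from the two Riccati equations for $\Gamma$ and two entries of (\ref{zc}).
\item This law is integrated over each half-line, leaving a difference of fluxes at $x_0$.
\item The quantities $\tG$, $\widetilde A$ and $\widetilde B$ are eliminated from that difference, using (\ref{Lt}) and the M\"obius relation between $\tG$ and $\Gamma$.
\item The result is recognized as a logarithmic derivative, using the Riccati equation in $t$.
\end{enumerate}
In \cite{CK,XZ}, the first step is shortened by cross-differentiating $\ln\Psi_1$, and the other three remain. For a moving defect, \cite{XZ} needs a second elimination, based on (\ref{Lx}).

The proof of Proposition \ref{main} performs none of these steps. It reads off the first row of three given equations and adds three differences. The identity reached at the end of step 4 is just the time derivative of the last relation in (\ref{rows}), which we use without differentiating it.

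The monodromy approach \cite{AD} shares with ours the idea of transporting a solution across the whole line. It works with fundamental matrices, and needs their time evolution and their diagonalization to reach the local charges. Following one component of one solution gives (\ref{I}) directly.

\section*{Conclusions and outlook}

The defect contribution in (\ref{I}) cancels the jump of $\ln\Psi_1$. The corrected generating function is thus the total increment of $\ln\Psi_1-\theta$ along the line, exactly as in the theory without a defect. This accounts for its conservation, and for the fact that its form does not depend on the model or on the motion of the defect. The argument does not address the involution of the charges, for which we refer to the Hamiltonian treatments in \cite{AD,CK}.

\end{document}
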